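\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Reg}{\mathcal R}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\diag}{diag}

\title[A compactness proof of the regularity theorem]
{A compactness proof of the regularity theorem for KP solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each point $A$ of the real Grassmannian determines a soliton solution
$u_A(x,y,t)$ of the KP equation. Kodama and Williams proved that $u_A$ is
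regular for $t\ll0$, or for all $t$, exactly when $A$ is \emph{totally
non-negative}. In this paper we give a short proof of their theorem which uses
only calculus and the compactness of the Grassmannian. First we integrate by
parts in the KP equation to show that the points $A$ for which $u_A$ is regular
at $t=0$ form a closed set. Then we observe that this set, being compact, is
preserved by all positive rescalings of the columns of $A$, which forces total
non-negativity. The proof needs no genericity assumption on the spectral
parameters, and it shows that regularity at a single time is enough.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kadomtsev and Petviashvili \cite{KP70} introduced the equation
\begin{equation}\label{KP}
(-4u_t+6uu_x+u_{xxx})_x+3u_{yy}=0
\end{equation}
as a model for weakly two-dimensional dispersive waves. Following Sato
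\cite{Sato}, one can parametrize its solutions by points of a Grassmannian. In
the real, finite-dimensional case, a point $A\in Gr_{k,n}$ and real parameters
$\kappa_1<\dots<\kappa_n$ give a sum of exponentials $\tau_A(x,y,t)$, and
$u_A=2\partial_x^2\ln|\tau_A|$ is a \emph{soliton solution} of \eqref{KP}. The
coefficients of $\tau_A$ are positive multiples of the Pl\"ucker coordinates of
$A$. So $u_A$ has no singularities when $A$ lies in the \emph{totally
non-negative Grassmannian} $(Gr_{k,n})_{\ge0}$. These solutions have been
studied in depth, see for example \cite{BC06,CK08,K10,KW14}.

The \emph{regularity problem} asks whether there are any other regular soliton
solutions. Boiti, Pempinelli, Pogrebkov and Prinari \cite[Section 4.2]{BPPP} and
Kodama \cite[Proposition 4.1]{K10} observed that there are none if one requires
regularity for all the higher times of the KP hierarchy, because any one
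exponential can then be made dominant. For the KP equation alone this argument
is not available, and the question was recorded as open in
\cite[Section 2]{BPP}.

Kodama and Williams \cite[Theorem 12.1]{KW13} solved the problem by showing that
$u_A$ is regular for $t\ll0$ if and only if $A\in(Gr_{k,n})_{\ge0}$. Their proof
assumes that the $\kappa_j$ are generic. It indexes the Deodhar components of
$Gr_{k,n}$ by Go-diagrams, constructs the contour plot of $u_A$ at $t\ll0$ from
the Go-diagram, follows its $X$-crossings as the $\kappa_j$ vary, and ends with a
positivity test. We know of no other proof, and recent work such as \cite{HHL}
quotes the result from \cite{KW13}.

The goal of this paper is to prove the theorem directly. Let
$\Reg\subset Gr_{k,n}$ be the set of points $A$ such that $u_A$ is regular at
$t=0$. The argument has three steps.
\begin{enumerate}
\item Near a zero of $\tau_A$, the function $u_A$ is not square integrable in
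$x$ and $y$.
\item The KP equation bounds the integral of the square of a regular solution in
terms of boundary values. So regular solutions cannot converge to a singular
one, and $\Reg$ is compact.
\item By compactness, all sufficiently small rescalings of the columns preserve
$\Reg$. Hence all positive rescalings do, and any one exponential can be made
dominant after all.
\end{enumerate}
The only fact about the KP equation that we use is the classical bilinear
identity for Wronskians. We obtain somewhat more than \cite[Theorem 12.1]{KW13}:
the $\kappa_j$ are arbitrary, and regularity is required at just one time. As far
as we know, these two extensions are new. On the other hand, our method says
nothing about the contour plots, whose description is a large part of
\cite{KW13}.

The individual techniques are familiar. The expansion in step (1) is a special
case of the leading-term expansion of a $\tau$-function, see \cite{Sato} and
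\cite[Section 8]{SW}. The estimate in step (2) is an instance of the test
function method, see \cite{MP}. The dominance argument which ends step (3) is
that of \cite{BPPP,K10}. We prove what we need of each.

We proceed as follows. Section \ref{sec:background} recalls the construction of
soliton solutions. Section \ref{sec:singular} describes their singularities
(Proposition \ref{prop:singular}). Section \ref{sec:limits} shows that $\Reg$ is
compact (Theorem \ref{th:closed}), and Section \ref{sec:regularity} deduces the
regularity theorem (Theorem \ref{th:main}).

\section{Background on the Grassmannian and soliton solutions}
\label{sec:background}

\subsection{The Grassmannian and column rescalings}

Fix $1\le k\le n$. We represent a point of the real Grassmannian $Gr_{k,n}$ by a
real $k\times n$ matrix $A=(a_{ij})$ of rank $k$, taken up to row operations.
Recall that $Gr_{k,n}$ is a compact manifold. For a $k$-element subset $I$ of
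$\{1,\dots,n\}$, the \emph{Pl\"ucker coordinate} $\Delta_I(A)$ is the minor of
$A$ in the columns $I$. We write $A\in(Gr_{k,n})_{\ge0}$ if all the nonzero
$\Delta_I(A)$ have the same sign.

The additive group $\R^n$ acts continuously on $Gr_{k,n}$ by rescaling columns:
\[
A\cdot s:=A\,\diag(e^{s_1},\dots,e^{s_n}).
\]
Setting $s_I=\sum_{j\in I}s_j$, we have $\Delta_I(A\cdot s)=e^{s_I}\Delta_I(A)$.
In particular, the action does not change the signs of the Pl\"ucker
coordinates.

\subsection{The $\tau$-function and the KP equation}

Fix any real numbers $\kappa_1<\dots<\kappa_n$, and let
\[
\theta_j(x,y,t)=\kappa_jx+\kappa_j^2y+\kappa_j^3t,\qquad
\theta=(\theta_1,\dots,\theta_n),\qquad
f_i=\sum_{j=1}^na_{ij}e^{\theta_j}.
\]
Then $\partial_yf_i=\partial_x^2f_i$ and $\partial_tf_i=\partial_x^3f_i$. The
\emph{$\tau$-function} of $A$ is the Wronskian of $f_1,\dots,f_k$ with respect
to $x$. By the Cauchy--Binet formula,
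\begin{equation}\label{tau}
\tau_A=\Wr(f_1,\dots,f_k)=\sum_I\Delta_I(A)\,K_I\,e^{\theta_I},
\qquad K_I=\prod_{\substack{i,j\in I\\ i<j}}(\kappa_j-\kappa_i)>0.
\end{equation}
Row operations multiply $\tau_A$ by a nonzero constant. So the zero set of
$\tau_A$, and the \emph{soliton solution} $u_A=2\partial_x^2\ln|\tau_A|$ defined
on its complement, depend only on the point $A\in Gr_{k,n}$.

\begin{definition}
The solution $u_A$ is \emph{regular at time $t_0$} if $u_A(x,y,t_0)$ extends to
a smooth function on the $xy$-plane.
\end{definition}

Translations of $(x,y,t)$ are special column rescalings:
\begin{equation}\label{translate}
\tau_A(x+x_0,\,y+y_0,\,t+t_0)=\tau_{A\cdot\theta(x_0,y_0,t_0)}(x,y,t).
\end{equation}

The reason that $u_A$ solves \eqref{KP} is that $\tau=\tau_A$ satisfies Hirota's
bilinear equation \cite{FN,H04}
\begin{equation}\label{bilinear}
\tau(\tau_{xxxx}+3\tau_{yy}-4\tau_{xt})-4\tau_x(\tau_{xxx}-\tau_t)
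+3(\tau_{xx}^2-\tau_y^2)=0.
\end{equation}
Dividing by $\tau^2$, we see that wherever $\tau\ne0$, the function
$v=\ln|\tau|$ satisfies
\begin{equation}\label{potential}
6v_{xx}^2=-3v_{yy}+(4v_t-v_{xxx})_x.
\end{equation}

\begin{remark}
For completeness we recall the standard proof of \eqref{bilinear}, as in
\cite[Section 3.2]{K10}. If $k=1$, each of the three expressions in parentheses
vanishes. If $k\ge2$, let $[p,q]$ be the determinant whose columns are the
$x$-derivatives of $(f_1,\dots,f_k)^T$ of orders $0,1,\dots,k-3,k-2+p,k-2+q$.
Differentiating column by column gives
\begin{gather*}
\tau=[0,1],\qquad \tau_x=[0,2],\qquad \tau_{xx}+\tau_y=2[0,3],\qquad
\tau_{xx}-\tau_y=2[1,2],\\
\tau_{xxx}-\tau_t=3[1,3],\qquad \tau_{xxxx}+3\tau_{yy}-4\tau_{xt}=12[2,3].
\end{gather*}
So \eqref{bilinear} is the Pl\"ucker relation
$[0,1][2,3]-[0,2][1,3]+[0,3][1,2]=0$.
\end{remark}

\section{Singularities of soliton solutions}\label{sec:singular}

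In this section we examine $u_A$ near a zero of $\tau_A$, with the time held
fixed.

\begin{proposition}\label{prop:singular}
Suppose that $\tau_A(x_0,y_0,t_0)=0$. Then
\begin{itemize}
\item[(a)] $x_0$ is an isolated zero of the function $x\mapsto\tau_A(x,y_0,t_0)$;
\item[(b)] $u_A(x,y,t_0)$ is not square integrable on any neighborhood of
$(x_0,y_0)$ in the $xy$-plane.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{translate} we may assume that $(x_0,y_0,t_0)=(0,0,0)$. We set $t=0$ and
omit it from the notation. Since $A$ has rank $k$ and the $\kappa_j$ are
distinct, the entire functions $f_i(x,0)$ are linearly independent. So after row
operations we have
\[
f_i(x,0)=x^{d_i}+O(x^{d_i+1})\qquad\text{with}\quad d_1<\dots<d_k.
\]
Give the monomial $x^py^q$ the \emph{weight} $p+2q$. Because
$\partial_x^p\partial_y^qf_i=\partial_x^{p+2q}f_i$, every monomial in the Taylor
series of $f_i(x,y)$ has weight at least $d_i$. Expanding the Wronskian, we get
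\begin{equation}\label{taylor}
\tau_A(x,y)=\sum_{p+2q\ge N}c_{p,q}\,x^py^q,
\qquad\text{where}\quad N=\sum_{i=1}^kd_i-\binom k2.
\end{equation}
The coefficient $c=c_{N,0}$ is that of
$\Wr(x^{d_1},\dots,x^{d_k})=\prod_{i<j}(d_j-d_i)\,x^N$. Therefore $c\ne0$, which
proves (a). Also $N\ge1$, because $\tau_A(0,0)=0$.

Now evaluate $\tau_A$ and its $x$-derivatives at the point $(x,y)=(x,rx^2)$,
where $x>0$. The monomial $x^py^q$ becomes $x^N\cdot x^{p+2q-N}r^q$. The series
\eqref{taylor} converges absolutely everywhere, so as $(x,r)\to(0,0)$ only the
term $cx^N$ contributes to the limits
\[
x^{-N}\tau_A\to c,\qquad x^{1-N}\partial_x\tau_A\to Nc,\qquad
x^{2-N}\partial_x^2\tau_A\to N(N-1)c.
\]
It follows that $x^2u_A\to2\bigl(N(N-1)-N^2\bigr)=-2N$. Hence for all small
$\epsilon>0$ we have $|u_A|\ge x^{-2}$ on the region
$\Omega=\{0<x<\epsilon,\ |y|<\epsilon x^2\}$, and
\[
\iint_\Omega u_A^2\,dx\,dy\ \ge\ \int_0^\epsilon\frac{2\epsilon x^2}{x^4}\,dx
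=\infty.
\]
This proves (b).
\end{proof}

\begin{corollary}\label{cor:zero}
The solution $u_A$ is regular at time $t_0$ if and only if $\tau_A(x,y,t_0)\ne0$
for all $(x,y)\in\R^2$.
\end{corollary}

\begin{example}\label{ex:isolated}
The $\tau$-function can vanish without changing sign in the $xy$-plane. Take
$(\kappa_1,\dots,\kappa_4)=(-2,-1,1,2)$ and
\[
A=\begin{pmatrix}-1&1&1&-1\\ 1&-2&2&-1\end{pmatrix},
\]
so that
$(\Delta_{12},\Delta_{13},\Delta_{14},\Delta_{23},\Delta_{24},\Delta_{34})
=(1,-3,2,4,-3,1)$. Then
\[
\tau_A(x,y,0)=8e^{5y}\bigl[\,2(\cosh3y-1)+(\cosh x-1)^2(\cosh x+2)\,\bigr].
\]
This is positive except at the origin, where $N=4$ and the part of lowest weight
is $6x^4+72y^2$. The next section shows that, nevertheless, no small
perturbation of $A$ makes the solution regular at $t=0$.
\end{example}

\section{Limits of regular soliton solutions}\label{sec:limits}

Define
\[
\Reg=\{A\in Gr_{k,n}\ \vert\ \tau_A(x,y,0)\ne0\text{ for all }(x,y)\in\R^2\}.
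\]
In this section we prove the following analogue of Hurwitz's theorem on limits
of zero-free holomorphic functions.

\begin{theorem}\label{th:closed}
The set $\Reg$ is closed in $Gr_{k,n}$, and hence compact.
\end{theorem}

The point is that the left-hand side of \eqref{potential} is a square, while the
right-hand side is linear in $v$. This gives the estimate below. For $a,b>0$,
let $Q$ be the rectangle $|x|\le a$, $|y|\le b$ in the plane $t=0$, and let
$\chi(y)=(b^2-y^2)^4$.

\begin{lemma}\label{lem:estimate}
Let $v$ be a smooth solution of \eqref{potential} on a neighborhood of $Q$ in
$\R^3$. Suppose that $|v|$, $|v_x|$, $|v_{xxx}|$ and $|v_t|$ are at most $M$ on
the two sides $x=\pm a$ of $Q$. Then
\[
E:=\iint_Q\chi\,v_{xx}^2\,dx\,dy
\]
is bounded by a constant which depends only on $a$, $b$ and $M$.
\end{lemma}

\begin{proof}
Multiply \eqref{potential} by $\chi$ and integrate over $Q$. Since $\chi$ and
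$\chi'$ vanish at $y=\pm b$, we obtain
\[
6E=-3\iint_Q\chi''\,v\,dx\,dy
+\int_{-b}^b\chi\,\bigl[4v_t-v_{xxx}\bigr]_{x=-a}^{x=a}\,dy.
\]
For each $y$ we also have
\[
\int_{-a}^av\,dx=\int_{-a}^a\frac{x^2}2\,v_{xx}\,dx
+\Bigl[xv-\frac{x^2}2\,v_x\Bigr]_{x=-a}^{x=a}.
\]
The boundary terms in both formulas are bounded by hypothesis, and
$|\chi''|\le48b^2\sqrt\chi$. So by the Cauchy--Schwarz inequality,
\[
E\ \le\ C_1+C_2\iint_Q\sqrt\chi\,|v_{xx}|\,dx\,dy\ \le\ C_1+C_3\sqrt E,
\]
where the $C_i$ depend only on $a$, $b$ and $M$. Since $E$ is finite, it follows
that $E\le2C_1+C_3^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:closed}]
Let $A_m\in\Reg$ converge to $A$, and choose representing matrices which
converge. By \eqref{tau}, $\tau_{A_m}\to\tau_A$ uniformly on compact sets,
together with all derivatives.

Suppose that $\tau_A$ vanishes at a point of the plane $t=0$. After a
translation in $x$ and $y$, we may assume that this point is the origin. By
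Proposition \ref{prop:singular}(a), there is an $a>0$ with
$\tau_A(\pm a,0,0)\ne0$. By continuity, there is then a $b>0$ such that $\tau_A$
has no zeros on the sides $x=\pm a$ of $Q$.

For large $m$, the functions $|\tau_{A_m}|$ are uniformly bounded away from zero
on these two sides. Also each $v_m=\ln|\tau_{A_m}|$ is smooth on a neighborhood
of $Q$, because $A_m\in\Reg$. So the $v_m$ satisfy the hypotheses of Lemma
\ref{lem:estimate} with a common $M$, and the integrals
$\iint_Q\chi\,u_{A_m}^2$ are bounded. We have $u_{A_m}\to u_A$ wherever the
analytic function $\tau_A$ is nonzero, which is almost everywhere in $Q$.
Fatou's lemma now gives $\iint_Q\chi\,u_A^2<\infty$. Since $\chi(0)>0$, this
contradicts Proposition \ref{prop:singular}(b). Therefore $A\in\Reg$.
\end{proof}

\section{Regularity and total non-negativity}\label{sec:regularity}

We can now prove the main result. The equivalence of the first three conditions
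is the theorem of Kodama and Williams \cite[Theorem 12.1]{KW13}.

\begin{theorem}\label{th:main}
For any real parameters $\kappa_1<\dots<\kappa_n$ and any $A\in Gr_{k,n}$, the
following are equivalent:
\begin{enumerate}
\item $A\in(Gr_{k,n})_{\ge0}$;
\item $u_A$ is regular at every time $t$;
\item $u_A$ is regular at every time $t\ll0$;
\item $u_A$ is regular at some time $t_0$.
\end{enumerate}
\end{theorem}

By \eqref{translate}, the set $\Reg$ is preserved by the two-dimensional family
of rescalings $\theta(x,y,0)$. We first use compactness to extend this to all
rescalings.

\begin{lemma}\label{lem:invariant}
If $A\in\Reg$, then $A\cdot s\in\Reg$ for every $s\in\R^n$.
\end{lemma}

\begin{proof}
Let $\U$ be the open set $\{B\in Gr_{k,n}\ \vert\ \tau_B(0,0,0)\ne0\}$. By
\eqref{translate}, a point $B$ lies in $\Reg$ if and only if
$B\cdot\theta(x,y,0)\in\U$ for all $x$ and $y$. In particular $\Reg\subset\U$.
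Since $\Reg$ is compact, there is a $\delta>0$ such that
\[
B\cdot s\in\U\qquad\text{for all }B\in\Reg\text{ and }|s|<\delta.
\]
Let $A\in\Reg$ and $|s|<\delta$. For all $x$ and $y$ we have
$A\cdot\theta(x,y,0)\in\Reg$, and rescalings commute, so
\[
(A\cdot s)\cdot\theta(x,y,0)=\bigl(A\cdot\theta(x,y,0)\bigr)\cdot s\in\U.
\]
This says that $A\cdot s\in\Reg$. Every vector in $\R^n$ is a finite sum of
vectors of length less than $\delta$, and $\delta$ does not depend on $A$, so the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If (1) holds, then the nonzero terms in \eqref{tau} have the same sign, and
there is at least one of them. So $\tau_A$ never vanishes, and (2) holds. Clearly
(2) implies (3), and (3) implies (4).

Assume (4). Replacing $A$ by $A\cdot\theta(0,0,t_0)$, which does not change the
signs of the Pl\"ucker coordinates, we may assume that $t_0=0$. Then $A\in\Reg$
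by Corollary \ref{cor:zero}. By Lemma \ref{lem:invariant}, the continuous
function
\[
F(s):=\tau_{A\cdot s}(0,0,0)=\sum_I\Delta_I(A)\,K_I\,e^{s_I}
\]
has no zeros on $\R^n$. So it has constant sign, say $F>0$. Given a $k$-element
subset $J$, let $\mathbf 1_J\in\R^n$ be its indicator vector. Then
\[
\Delta_J(A)\,K_J=\lim_{r\to\infty}e^{-kr}F(r\mathbf 1_J)\ \ge\ 0.
\]
Since $K_J>0$, every Pl\"ucker coordinate of $A$ is non-negative, which is (1).
\end{proof}

\begin{remark}
Some input from the KP equation, such as Lemma \ref{lem:estimate}, is to be
expected, since the analogous theorem is false for the BKP equation. Huang, Han
and Li \cite[Example 3.8]{HHL} give a BKP soliton $\tau$-function which has a
negative coefficient but is positive on all of $\R^3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC06} G. Biondini and S. Chakravarty,
\emph{Soliton solutions of the Kadomtsev--Petviashvili II equation},
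J. Math. Phys. \textbf{47} (2006), 033514.

\bibitem{BPP} M. Boiti, F. Pempinelli and A. K. Pogrebkov,
\emph{Properties of the solitonic potentials of the heat operator},
arXiv:1011.2594.

\bibitem{BPPP} M. Boiti, F. Pempinelli, A. K. Pogrebkov and B. Prinari,
\emph{The equivalence of different approaches for generating multisoliton
solutions of the KPII equation},
Theor. Math. Phys. \textbf{165} (2010), 1237--1255; arXiv:0911.1675.

\bibitem{CK08} S. Chakravarty and Y. Kodama,
\emph{Classification of the line-soliton solutions of KPII},
J. Phys. A \textbf{41} (2008), 275209.

\bibitem{FN} N. C. Freeman and J. J. C. Nimmo,
\emph{Soliton solutions of the Korteweg--de Vries and Kadomtsev--Petviashvili
equations: the Wronskian technique},
Phys. Lett. A \textbf{95} (1983), 1--3.

\bibitem{H04} R. Hirota,
\emph{The Direct Method in Soliton Theory},
Cambridge University Press, 2004.

\bibitem{HHL} S. Huang, G. Han and C. Li,
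\emph{Degenerate Prym theta functions and the regularity of BKP solitons},
arXiv:2612.14975.

\bibitem{KP70} B. B. Kadomtsev and V. I. Petviashvili,
\emph{On the stability of solitary waves in weakly dispersive media},
Sov. Phys. Dokl. \textbf{15} (1970), 539--541.

\bibitem{K10} Y. Kodama,
\emph{KP solitons in shallow water},
J. Phys. A \textbf{43} (2010), 434004; arXiv:1004.4607.

\bibitem{KW13} Y. Kodama and L. Williams,
\emph{The Deodhar decomposition of the Grassmannian and the regularity of KP
solitons},
Adv. Math. \textbf{244} (2013), 979--1032; arXiv:1204.6446.

\bibitem{KW14} Y. Kodama and L. Williams,
\emph{KP solitons and total positivity for the Grassmannian},
Invent. Math. \textbf{198} (2014), 637--699.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev,
\emph{A priori estimates and blow-up of solutions to nonlinear partial
differential equations and inequalities},
Proc. Steklov Inst. Math. \textbf{234} (2001), 1--362.

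\bibitem{Sato} M. Sato,
\emph{Soliton equations as dynamical systems on infinite dimensional Grassmann
manifolds},
RIMS K\^oky\^uroku \textbf{439} (1981), 30--46.

\bibitem{SW} G. Segal and G. Wilson,
\emph{Loop groups and equations of KdV type},
Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

\end{thebibliography}

\end{document}
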